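\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}[1]{\mathbf{1}(#1)}
\newcommand{\eps}{\varepsilon}

\title{A direct proof of the cryptomorphisms\\ for orthogonal matroids over tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ding and Kim that Wick functions, restricted Grassmann--Pl\"ucker functions of type D, and orthogonal signatures over a tract are cryptomorphic. The proof rests on one induction over the vertices of a cube and one rank-one identity for symmetric matrices. It uses no homotopy theorem, no theory of antisymmetric matroids, and no earlier cryptomorphism. The same method proves the weak version of the theorem.
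\end{abstract}

\section{Introduction}

Baker and Bowler~\cite{BB} showed that linear subspaces, matroids, valuated matroids, and oriented matroids are all instances of one notion, that of a matroid over a \emph{tract}. Such an object can be specified by attaching coefficients either to its bases or to its circuits. An equivalence between two descriptions of this kind is called a \emph{cryptomorphism}.

For \emph{orthogonal matroids}, or even $\Delta$-matroids, the model is a maximal isotropic subspace, such as the row space of $(\mathbf I\mid\mathbf A)$ with $\mathbf A$ skew-symmetric. One can record the Pfaffians of $\mathbf A$, its principal and almost-principal minors, or the vectors of minimal support in the subspace. Over a tract, these become Wick functions, restricted Grassmann--Pl\"ucker functions, and orthogonal signatures. Jin and Kim~\cite{JK} proved that the first and third are equivalent. Building on their result, Ding and Kim~\cite{DK} introduced the second and proved it equivalent to the other two.

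We prove the whole equivalence directly from the axioms. The idea is to view transversals as the vertices of a cube, and to study each of the three objects on the neighborhood of one vertex at a time.

\subsection{Main results}

We give a new proof of the following theorem. The definitions are recalled in Section~\ref{sec:review}.

\begin{thm}[{\cite[Thm.~1.1]{DK}}]\label{thm:main}
Let $F$ be a tract and $n$ a positive integer. The following objects on $[n]\cup[n]^*$ are in natural bijection:
\begin{enumerate}[itemsep=0ex]
\item orthogonal $F$-matroids, that is, projective classes of Wick $F$-functions;
\item projective classes of restricted Grassmann--Pl\"ucker $F$-functions of type D;
\item orthogonal $F$-signatures of orthogonal matroids.
\end{enumerate}
\end{thm}

A signature provides, for each vertex $T$ of the cube, a function on the neighbors of $T$ that is defined up to a scalar. We glue these functions into a Wick function by visiting the vertices in order of their distance from a fixed basis (Proposition~\ref{prop:wick}). A restricted Grassmann--Pl\"ucker function provides a symmetric matrix at each vertex of the appropriate parity. Its two-term relations force these matrices to have rank at most one, and their columns form a signature (Proposition~\ref{prop:GPtoX}).

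Both steps use only relations with at most four terms. This allows us to recover the weak version as well.

\begin{thm}[{\cite[Thm.~1.3]{DK}}]\label{thm:weak}
Let $F$ be a tract and $n$ a positive integer. The following objects on $[n]\cup[n]^*$ are in natural bijection:
\begin{enumerate}[itemsep=0ex]
\item weak orthogonal $F$-matroids;
\item projective classes of weak restricted Grassmann--Pl\"ucker $F$-functions of type D;
\item weak $F$-circuit sets of orthogonal matroids.
\end{enumerate}
\end{thm}

\subsection{Connections with other works}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{DK}. It draws on two bodies of work. One is the cryptomorphism of~\cite{JK}, which depends on Wenzel's extension~\cite{Wenzel} of Maurer's homotopy theorem~\cite{Maurer}. The other is Kim's theory of antisymmetric matroids~\cite{Kim}, from which it takes their relation to orthogonal matroids, their fundamental circuits, and the connectivity of their basis graphs. Ding and Kim~\cite{DK2} have since reproved the homotopy theorems using basis polytopes, which gives another route to one of these inputs. The proof below needs none of them, and it reproves the equivalence of (1) and (3) along the way.

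The theorems and the bijections are due to the authors of~\cite{JK,DK}; see Remark~\ref{rmk:same}. Several ingredients of our argument are also known. Lemma~\ref{lem:basic} is standard (see \cite[\S4.2]{BGW} and \cite[\S1.1]{JK}), as is the use of two-term orthogonality to compare vectors with equal support (see~\cite{BB,JK}). We include their short proofs. Over a field, the factorization~\eqref{eq:cayley} amounts to Cayley's identities~\cite{Cayley}, which were the motivation for~\cite{DK}. Finally, induction on the distance from a base vertex is a familiar tool in the homotopy theory of basis graphs~\cite{Maurer,Wenzel,CCO}, and Case~2 in the proof of Proposition~\ref{prop:wick} corresponds to filling in triangles and squares there. We run the induction on the coefficients themselves and on the whole cube, so that closed walks never have to be considered.

\subsection{Organization of the paper}

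Section~\ref{sec:review} contains the definitions and the one combinatorial lemma that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:strong}. Section~\ref{sec:weak}, which is not needed for that proof, treats Theorem~\ref{thm:weak}.

\section{Orthogonal matroids over tracts}\label{sec:review}

We follow the conventions of~\cite{DK}. A \emph{tract} $F=F^\times\sqcup\{0\}$ consists of an abelian group $F^\times$, an absorbing element $0$, and a set $N_F$ of formal sums of elements of $F$, called \emph{null} sums. Zero summands are ignored. It is required that $N_F$ be closed under multiplication by elements of $F$, that $F\cap N_F=\{0\}$, and that $1+x\in N_F$ for exactly one $x\in F^\times$, written $-1$. It follows that $(-1)^2=1$, and that $x+y\in N_F$ if and only if $y=-x$.

\subsection{Orthogonal matroids}

Let $E=[n]\cup[n]^*$, with the involution $i\leftrightarrow i^*$ and the order $1<1^*<\dots<n<n^*$. We write $|S<e|$ for the number of elements of $S$ below $e$. A \emph{transversal} is a set $T=\{t_1,\dots,t_n\}$ with $t_i\in\{i,i^*\}$. The elements of transversals $U$ and $B$ are likewise denoted by $u_i$ and $b_i$. Let $\cT_n$ be the set of transversals, and let $\cT_n^\sigma$ consist of those with $|T\cap[n]^*|\equiv\sigma\pmod 2$. For $I\subseteq[n]$ and $T,U\in\cT_n$, put
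\[
T^I:=T\triangle(I\cup I^*),\qquad D(T,U):=\{i\in[n]\mid t_i\ne u_i\},\qquad d(T,U):=|D(T,U)|.
\]
We abbreviate $T^{\{i\}},T^{\{i,j\}},\dots$ to $T^i,T^{ij},\dots$. Thus $\cT_n$ is the vertex set of a cube with distance $d$, and the \emph{neighbors} of $T$ are $T^1,\dots,T^n$.

\begin{defn}
An \emph{orthogonal matroid} on $E$ is a nonempty set $\cB\subseteq\cT_n$ of \emph{bases} satisfying the \emph{exchange axiom}: if $B_1,B_2\in\cB$ and $i\in D(B_1,B_2)$, then $B_1^{ij},B_2^{ij}\in\cB$ for some $j\in D(B_1,B_2)\setminus\{i\}$. A \emph{circuit} is a subset of a transversal that lies in no basis and is minimal with this property.
\end{defn}

For any set $\cB\subseteq\cT_n$ and any $T\in\cT_n$, let
\[
C_T:=\{t_i\mid T^i\in\cB\}.
\]
After the substitution $B_1=T^i$ and $B_2=U^i$, the exchange axiom reads
\begin{equation}\label{eq:exchange}
|C_T\cap C_U^*|\ne1\quad\text{for all }T,U\in\cT_n.
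\end{equation}

\begin{lem}\label{lem:basic}
Let $\cB$ be an orthogonal matroid.
\begin{enumerate}[label=\rm(\arabic*),itemsep=0ex]
\item Any two bases are joined by a sequence of bases in which consecutive members have a common neighbor. In particular, $\cB\subseteq\cT_n^\sigma$ for some $\sigma$.
\item The circuits are the nonempty sets $C_T$. If $C_T\neq\emptyset$, it is the only circuit contained in $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An exchange brings $B_1$ two steps closer to $B_2$.

(2) Let $t_i\in C_T$. If a basis $B$ contained $C_T$, we would have $C_T\cap C_{B^i}^*=\{t_i\}$, contrary to~\eqref{eq:exchange}. On the other hand, a subset of $T$ that omits some $t_j\in C_T$ lies in the basis $T^j$. So $C_T$ is a circuit, and it is the only one in $T$. Conversely, let $C$ be a circuit, let $e\in C$, and take a basis $B\supseteq C\setminus\{e\}$. Then $e=b_i^*$ for some $i$. Since $C\subseteq B^i$ and $C_{B^i}\neq\emptyset$, we get $C=C_{B^i}$.
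\end{proof}

\subsection{The three axiom systems}

The \emph{projective class} of an $F$-valued function $f$ is $[f]:=\{cf\mid c\in F^\times\}$. For $Y,Z\in F^E$, let $\langle Y,Z\rangle$ be the formal sum $\sum_{e\in E}Y(e)Z(e^*)$. We write $Y\perp Z$ if this sum is null.

\begin{defn}[\cite{JK}]
A \emph{Wick $F$-function} is a function $\psi:\cT_n\to F$, not identically zero, such that for all $T,U\in\cT_n$, with $D=D(T,U)$,
\begin{equation}\label{eq:wick}
\sum_{k\in D}(-1)^{|D<k|}\psi(T^k)\psi(U^k)\in N_F.
\end{equation}
\end{defn}

\begin{defn}[\cite{JK}]
An \emph{$F$-signature} of an orthogonal matroid is a set $\cC\subseteq F^E$, closed under multiplication by $F^\times$, whose members have exactly the circuits as their supports. It is \emph{orthogonal} if $Y\perp Z$ for all $Y,Z\in\cC$.
\end{defn}

Let $\cA_n$ be the set of \emph{almost-transversals}, that is, of $n$-subsets of $E$ containing exactly one pair $\{j,j^*\}$. Adding an element to a transversal gives a \emph{hyper-transversal}, and deleting one gives a \emph{hypo-transversal}. We write $\ind{\cdot}$ for the truth value of a statement.

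\begin{defn}[\cite{DK}]
A \emph{restricted Grassmann--Pl\"ucker $F$-function of type D}, or \emph{restricted GP function}, is a function $\varphi:\cT_n\cup\cA_n\to F$ with the following properties.
\begin{enumerate}[label=\rm(rGP\arabic*),leftmargin=5em,itemsep=0ex]
\item\label{GP1} Some value of $\varphi$ is nonzero.
\item\label{GP2} For every hyper-transversal $S$ and every hypo-transversal $S'$,
\[
\sum_{e\in S\setminus S'}(-1)^{|S\triangle S'<e|}\varphi(S\setminus\{e\})\varphi(S'\cup\{e\})\in N_F.
\]
\item\label{GP3} $\varphi$ vanishes on $\cT_n^{1-\sigma}$ for some $\sigma\in\{0,1\}$.
\item\label{GP4} For $B\in\cT_n^\sigma$ and distinct $i,j\in[n]$,
\[
\varphi(B\setminus\{i,i^*\}\cup\{j,j^*\})=(-1)^{\ind{i\in B}+\ind{j\in B}}\varphi(B\setminus\{j,j^*\}\cup\{i,i^*\}).
\]
\end{enumerate}
\end{defn}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:strong}

In \S\ref{sec:frames}, we index the vectors of a signature by transversals and call the result a frame. We compare frames with Wick functions in \S\ref{sec:wick} and with restricted GP functions in \S\ref{sec:GP}. The maps are assembled in \S\ref{sec:compose}.

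\subsection{Orthogonal signatures and frames}\label{sec:frames}

\begin{defn}
A \emph{frame} is a family $X=(X_T)_{T\in\cT_n}$ of vectors in $F^E$ such that
\begin{enumerate}[label=\rm(F\arabic*),leftmargin=4em,itemsep=0ex]
\item\label{F1} for some nonempty $\cB\subseteq\cT_n$, we have $\supp X_T=C_T$ for all $T$;
\item\label{F2} $X_T\perp X_U$ for all $T,U$.
\end{enumerate}
Its \emph{class} $[X]$ consists of the frames $(c_TX_T)_T$ with all $c_T\in F^\times$.
\end{defn}

The set $\cB$ is determined by $X$. It is an orthogonal matroid by~\eqref{eq:exchange}, because the null sum
\[
\langle X_T,X_U\rangle=\sum_{k\in D(T,U)}X_T(t_k)X_U(u_k)
\]
has exactly $|C_T\cap C_U^*|$ nonzero terms.

\begin{prop}\label{prop:signature}
The map $[X]\mapsto\cC(X):=\{cX_T\mid c\in F^\times,\ X_T\ne0\}$ is a bijection from classes of frames to orthogonal $F$-signatures.
\end{prop}

\begin{proof}
The set $\cC(X)$ is an orthogonal signature by Lemma~\ref{lem:basic}(2). Conversely, let $\cC$ be an orthogonal signature. It determines $\cB$, since the bases are the transversals containing no circuit.

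Members of $\cC$ with the same support are proportional. Indeed, let $t_i,t_j\in C_T$ be distinct. Then $t_i^*,t_j^*\in C_{T^{ij}}$, and we may fix $Z\in\cC$ with support $C_{T^{ij}}$. Every $Y\in\cC$ with support $C_T$ satisfies $Y(t_i)Z(t_i^*)+Y(t_j)Z(t_j^*)\in N_F$, and this determines $Y(t_i)/Y(t_j)$.

Hence choosing $X_T\in\cC\cup\{0\}$ with support $C_T$ for each $T$ gives a frame with $\cC(X)=\cC$, and all such frames lie in one class.
\end{proof}

\subsection{Wick functions and frames}\label{sec:wick}

Put $\eps_i(T):=(-1)^{|T\cap\{1^*,\dots,i^*\}|}$. Then
\begin{equation}\label{eq:eps}
\eps_k(T)\eps_k(U)=-(-1)^{|D<k|}\quad\text{for }k\in D=D(T,U).
\end{equation}
Given $\psi:\cT_n\to F$, let $X^\psi_T\in F^E$ vanish outside $T$ and satisfy
\[
X_T^\psi(t_i):=\eps_i(T)\psi(T^i).
\]
By~\eqref{eq:eps}, the sum in~\eqref{eq:wick} is $-\langle X^\psi_T,X^\psi_U\rangle$. So $\psi$ is a Wick function if and only if $X^\psi$ is a frame, and in that case $\cB=\supp\psi$.

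\begin{prop}\label{prop:wick}
The map $[\psi]\mapsto[X^\psi]$ is a bijection from orthogonal $F$-matroids to classes of frames.
\end{prop}

\begin{proof}
Suppose that $X_T^{\psi'}=c_TX_T^\psi$ for all $T$. Then $\psi$ and $\psi'$ have the same support $\cB$, and $\psi'/\psi=c_T$ on the bases adjacent to $T$. By Lemma~\ref{lem:basic}(1), $\psi'/\psi$ is constant on $\cB$. So the map is injective.

Now let $X$ be a frame. Define a function $f_T$ on the neighbors of $T$ by $f_T(T^i):=\eps_i(T)X_T(t_i)$. It is nonzero exactly at bases. By~\eqref{eq:eps}, condition~\ref{F2} becomes
\begin{equation}\label{eq:local}
\sum_{k\in D}(-1)^{|D<k|}f_T(T^k)f_U(U^k)\in N_F,\qquad D=D(T,U).
\end{equation}
If $d(T,U)=2$ and $P,Q$ are the common neighbors of $T$ and $U$, this says that
\begin{equation}\label{eq:two}
f_T(P)f_U(Q)=f_T(Q)f_U(P).
\end{equation}
These relations are preserved when any $f_T$ is rescaled. To prove surjectivity, we rescale the $f_T$ so that they become restrictions of a single function $\psi$.

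Fix a basis $B_0$. Put $\psi(B_0)=1$, and put $\psi=0$ outside $\cB$. Starting at $B_0$, we visit the transversals in order of nondecreasing distance from $B_0$. At a transversal $T$ of odd distance we rescale $f_T$, and at a basis $B$ (which has even distance) we choose $\psi(B)\in F^\times$. We maintain the condition
\begin{equation}\label{eq:invariant}
f_T(P)=\psi(P)\quad\text{whenever $T$ and $P$ are adjacent and have both been visited.}
\end{equation}
This is automatic if $P\notin\cB$, so nothing needs to be done at a non-basis of even distance. Let $V$ be the current transversal and let $L=D(V,B_0)$. Every $V^I$ with $\emptyset\ne I\subseteq L$ has been visited, and the visited neighbors of $V$ are the $V^i$ with $i\in L$.

\smallskip
\emph{Case 1: $V=T$ has odd distance from $B_0$.}
Let $T^i,T^j$ be distinct bases with $i,j\in L$. By~\eqref{eq:two} for $U=T^{ij}$ and by~\eqref{eq:invariant},
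\[
f_T(T^i)/\psi(T^i)=f_T(T^j)/\psi(T^j).
\]
So one rescaling makes $f_T$ agree with $\psi$ at all visited neighbors of $T$.

\smallskip
\emph{Case 2: $V=B$ is a basis other than $B_0$.}
Put $v_i:=f_{B^i}(B)\in F^\times$ for $i\in L$. We show that the $v_i$ are all equal, and take $\psi(B)$ to be their common value. For distinct $i,j\in L$, relation~\eqref{eq:two} for $B^i$ and $B^j$ gives $v_i\psi(B^{ij})=v_j\psi(B^{ij})$. Thus
\begin{equation}\label{eq:edge}
v_i=v_j\quad\text{if }B^{ij}\in\cB.
\end{equation}
Suppose that $v_i\ne v_k$. The exchange axiom for $B$ and $B_0$ gives $j\in L\setminus\{i\}$ and $l\in L\setminus\{k\}$ with $B^{ij},B^{kl}\in\cB$. By~\eqref{eq:edge}, $v_i=v_j\ne v_k=v_l$. Hence $D=\{i,j,k,l\}$ has four elements and, by~\eqref{eq:edge} again, none of $B^{ik},B^{il},B^{jk}$ is a basis. Write $s_m=(-1)^{|D<m|}$. For the pairs $(B^i,B^{jkl})$ and $(B^k,B^{ijl})$, relation~\eqref{eq:local} therefore reduces to
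\begin{align*}
s_iv_i\psi(B^D)+s_j\psi(B^{ij})\psi(B^{kl})&\in N_F,\\
s_kv_k\psi(B^D)+s_l\psi(B^{kl})\psi(B^{ij})&\in N_F.
\end{align*}
Since $s_is_js_ks_l=1$, we obtain $v_i\psi(B^D)=v_k\psi(B^D)\ne0$. This contradicts $v_i\neq v_k$.

\smallskip
When all transversals have been visited, \eqref{eq:invariant} says that $X^\psi\in[X]$. In particular, $\psi$ is a Wick function.
\end{proof}

\subsection{Restricted GP functions and frames}\label{sec:GP}

Let $\varphi:\cT_n\cup\cA_n\to F$ vanish on $\cT_n^{1-\sigma}$. As usual, the value of $\varphi$ on a tuple of distinct elements is its value on the underlying set, multiplied by the sign of the permutation that sorts the tuple. For $T\in\cT_n^{1-\sigma}$, define an $n\times n$ matrix $M_T$ by
\[
M_T(i,j):=\varphi(t_1,\dots,t_{i-1},t_j^*,t_{i+1},\dots,t_n).
\]
For $i\neq j$, the tuples defining $M_T(i,j)$ and $M_{T^{ij}}(i,j)$ differ by a transposition. Hence
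\begin{equation}\label{eq:entries}
M_T(i,i)=\varphi(T^i),\qquad M_{T^{ij}}(i,j)=-M_T(i,j)\quad(i\ne j).
\end{equation}
Each almost-transversal underlies exactly one such pair of entries. In particular, the matrices $M_T$ determine $\varphi$. In terms of these matrices, the signs in the axioms disappear.

\begin{lem}\label{lem:dictionary}
\begin{enumerate}[label=\rm(\arabic*),itemsep=0ex]
\item Axiom~\ref{GP4} holds if and only if every $M_T$ is symmetric.
\item The pairs $S,S'$ in~\ref{GP2} are the pairs $S=T\cup\{t_p^*\}$, $S'=U\setminus\{u_q\}$ with $T,U\in\cT_n^{1-\sigma}$ and $p,q\in[n]$. Up to an overall sign, the corresponding sum is
\[
G_{T,U}(p,q):=\sum_{k\in D(T,U)}M_T(k,p)M_U(q,k).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $i<j$ and $B=T^i$. The sets underlying $M_T(i,j)$ and $M_T(j,i)$ are the two sets in~\ref{GP4}. To sort the first tuple, we move $t_j^*$ to the right past $t_{i+1},\dots,t_{j-1}$, and also past $t_j$ exactly when $j\in B$. To sort the second, we move $t_i^*$ to the left past $t_{j-1},\dots,t_{i+1}$, and also past $t_i$ exactly when $i\in B$. So the equation $M_T(i,j)=M_T(j,i)$ is~\ref{GP4} for $B,i,j$.

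(2) A hyper-transversal contains one transversal of each parity, and a hypo-transversal lies in one of each parity. This gives the first claim. The set $S\setminus S'$ consists of the elements $t_k=u_k^*$ with $k\in D(T,U)$, possibly together with $t_p^*$ and $u_q$. The last two contribute nothing, since $\varphi(T)=\varphi(U)=0$. For $k\in D(T,U)$, moving the inserted entry of each tuple to the front and then to its sorted position gives
\begin{align*}
M_T(k,p)&=(-1)^{|T<t_p^*|-1}\cdot(-1)^{|S<t_k|}\varphi(S\setminus\{t_k\}),\\
M_U(q,k)&=(-1)^{q-1}\cdot(-1)^{|S'<t_k|}\varphi(S'\cup\{t_k\}).
\end{align*}
The leading signs do not depend on $k$, and $|S<t_k|+|S'<t_k|\equiv|S\triangle S'<t_k|\pmod2$.
\end{proof}

\begin{prop}\label{prop:WtoGP}
Let $\psi$ be a Wick function with support in $\cT_n^\sigma$. There is a unique function $\varphi_\psi$ that vanishes on $\cT_n^{1-\sigma}$ and has the matrices
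\begin{equation}\label{eq:cayley}
M_T(i,j)=X^\psi_T(t_i)X^\psi_T(t_j)=\eps_i(T)\eps_j(T)\psi(T^i)\psi(T^j).
\end{equation}
It is a restricted GP function.
\end{prop}

\begin{proof}
For $i=j$, the formula prescribes $\varphi_\psi(B)=\psi(B)^2$. For $i\neq j$, its right side changes sign when $T$ is replaced by $T^{ij}$, by~\eqref{eq:eps}. In view of~\eqref{eq:entries}, the two values prescribed for each almost-transversal agree. So $\varphi_\psi$ is well defined and nonzero. Each $M_T$ is symmetric, and $G_{T,U}(p,q)=X^\psi_T(t_p)X^\psi_U(u_q)\langle X^\psi_T,X^\psi_U\rangle$ is null. Now apply Lemma~\ref{lem:dictionary}.
\end{proof}

In the other direction, let $\varphi$ be a restricted GP function and put $\cB:=\cT_n\cap\supp\varphi$. If $C_T=\emptyset$, let $X_T^\varphi:=0$. Otherwise $T\in\cT_n^{1-\sigma}$; we choose $t_p\in C_T$ and let $X^\varphi_T$ vanish outside $T$ and satisfy
\[
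X^\varphi_T(t_i):=M_T(i,p).
\]

\begin{prop}\label{prop:GPtoX}
The family $X^\varphi$ is a frame, and $[\varphi]\mapsto[X^\varphi]$ is a well-defined injective map.
\end{prop}

\begin{proof}
We first show that for all $T\in\cT_n^{1-\sigma}$ and all $i,j,p\in[n]$,
\begin{equation}\label{eq:rankone}
M_T(i,j)M_T(p,p)=M_T(i,p)M_T(j,p).
\end{equation}
For $i=p$ this is the symmetry of $M_T$. For $i\neq p$, put $U=T^{ip}$. By~\eqref{eq:entries} and symmetry, the null sum $G_{T,U}(j,i)$ equals
\[
M_T(i,j)M_U(i,i)+M_T(p,j)M_U(i,p)=M_T(i,j)M_T(p,p)-M_T(j,p)M_T(i,p),
\]
which proves~\eqref{eq:rankone}.

Taking $j=i$ gives $M_T(i,p)^2=\varphi(T^i)\varphi(T^p)$. So $M_T(i,p)\ne0$ exactly when $t_i,t_p\in C_T$. Hence $\supp X_T^\varphi=C_T$, and $\cB\ne\emptyset$ by~\ref{GP1}. In particular, $\sigma$ is unique. Identity~\eqref{eq:rankone} now gives
\begin{equation}\label{eq:factor}
M_T(i,j)=\lambda_TX^\varphi_T(t_i)X^\varphi_T(t_j)\quad\text{for some }\lambda_T\in F^\times.
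\end{equation}
Thus the nonzero columns of $M_T$ are proportional, and the choice of $p$ only rescales $X_T^\varphi$. If $X_T^\varphi$ and $X_U^\varphi$ come from columns $p$ and $q$, then $\langle X_T^\varphi,X_U^\varphi\rangle=G_{T,U}(p,q)$ by the symmetry of $M_U$. So $X^\varphi$ is a frame, and its class depends only on $[\varphi]$.

Suppose that $[X^{\varphi'}]=[X^\varphi]$. Then $\varphi$ and $\varphi'$ have the same $\cB$ and $\sigma$. By~\eqref{eq:factor}, their matrices satisfy $M'_T=c_TM_T$ with $c_T\in F^\times$. The diagonal entries show that $\varphi'/\varphi=c_T$ on the bases adjacent to $T$. By Lemma~\ref{lem:basic}(1), $\varphi'/\varphi$ is a constant $c$ on $\cB$. Hence $c_T=c$ whenever $M_T\neq0$, and $\varphi'=c\varphi$.
\end{proof}

\subsection{Composing the maps}\label{sec:compose}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:WtoGP}, \ref{prop:GPtoX}, and~\ref{prop:signature} give maps
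\[
\{[\psi]\}\xrightarrow{\ \alpha\ }\{[\varphi]\}\xrightarrow{\ \beta\ }\{[X]\}\xrightarrow{\ \gamma\ }\{\cC\},
\]
where $\beta$ is injective and $\gamma$ is bijective. By~\eqref{eq:cayley}, $\beta\circ\alpha$ is the map $[\psi]\mapsto[X^\psi]$, which is bijective by Proposition~\ref{prop:wick}. So $\beta$ is also surjective, and all three maps are bijections.
\end{proof}

\begin{rmk}\label{rmk:same}
The maps are defined by products and signs, so they commute with homomorphisms of tracts. They also preserve the underlying orthogonal matroid. In fact, they are the maps of~\cite{DK}. The vectors $X_T^\psi$ are those of \cite[\S2.2]{DK}, and column $p$ of $M_T$ is, up to sign, the vector attached to $T\cup\{t_p^*\}$ in \cite[\S3.4.2]{DK}. For $i\ne j$, sorting the tuple in~\eqref{eq:cayley} gives
\[
\varphi_\psi(T\setminus\{t_i\}\cup\{t_j^*\})=(-1)^{|T\cap[n]<i|+|T\cap[n]<j|+\ind{i<j}+\ind{i\in T}}\psi(T^i)\psi(T^j),
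\]
which is the formula of \cite[\S3.4.1]{DK}.
\end{rmk}

\section{Weak orthogonal matroids over tracts}\label{sec:weak}

We recall the weak axiom systems in \S\ref{sec:weakdefs}. We then show that each of them is equivalent to a weak version of frames.

\begin{defn}
A \emph{weak frame} is a family $(X_T)_{T\in\cT_n}$ that satisfies~\ref{F1} for an orthogonal matroid $\cB$, and has $X_T\perp X_U$ whenever $d(T,U)\le4$. Classes are defined as for frames.
\end{defn}

Only the distances $2$ and $4$ matter here. Indeed, $X_T\perp X_T$ always holds, and if $d(T,U)$ is odd, then $X_T$ or $X_U$ is zero.

\subsection{The weak axiom systems}\label{sec:weakdefs}

A \emph{weak Wick function} is a function $\psi:\cT_n\to F$ whose support is an orthogonal matroid and which satisfies~\eqref{eq:wick} when $d(T,U)=4$. (For $d(T,U)=2$, the relation holds for every function.) Its projective class is a \emph{weak orthogonal $F$-matroid}.

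A \emph{weak restricted GP function} satisfies \ref{GP3}, \ref{GP4}, and the relations~\ref{GP2} with $|S\setminus S'|\le4$, and its support is required to be an even antisymmetric matroid. Given \ref{GP3} and~\ref{GP4}, the last requirement says by definition that \ref{GP1} holds and that no sum in~\ref{GP2} has exactly one nonzero term.

The third system is phrased in~\cite{JK,DK} in terms of modular pairs and triples of circuits. In our notation, these are the pairs and triples of circuits $C_{B^i}$ with a common basis $B$. The pair $C_{B^i},C_{B^j}$ is of the first kind, meaning that its union lies in a transversal, exactly when $B^{ij}\notin\cB$. The definition therefore reads as follows.

\begin{defn}[{\cite{JK}, \cite[\S4.2]{DK}}]
An $F$-signature $\cC$ of an orthogonal matroid is a \emph{weak $F$-circuit set} if it satisfies the conditions below. In each of them, $B$ is any basis, the indices are distinct, and $Y_m$ is any member of $\cC$ with support $C_{B^m}$.
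\begin{enumerate}[leftmargin=4.5em,itemsep=0ex]
\item[(O$_2'$)] $Y_i\perp Y_j$.
\item[(L-i$'$)] If $B^{ij}\notin\cB$, $B^{ik},B^{jk}\in\cB$, and $Y_i+Y_j$ is null at $b_k$, then some $Y\in\cC$ vanishes at $b_k$ and has $Y+Y_i+Y_j\in(N_F)^E$.
\item[(L-ii$'$)] If $B^{ij},B^{ik},B^{jk}\in\cB$ and $Y_i+Y_j+Y_k$ is null at $b_i,b_j,b_k$, then some $Y\in\cC$ vanishes at $b_i,b_j,b_k$ and has $Y+Y_i+Y_j+Y_k\in(N_F)^E$.
\end{enumerate}
\end{defn}

\subsection{Weak Wick functions and weak restricted GP functions}

\begin{prop}\label{prop:weakGP}
The formulas for $\alpha$ and $\beta$ define bijections from weak orthogonal $F$-matroids to projective classes of weak restricted GP functions, and from these to classes of weak frames.
\end{prop}

\begin{proof}
A function $\psi$ is a weak Wick function exactly when $X^\psi$ is a weak frame. The proof of Proposition~\ref{prop:wick} uses~\eqref{eq:local} only for $d(T,U)\le4$, so $[\psi]\mapsto[X^\psi]$ is again a bijection.

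Let $S,S'$ be as in Lemma~\ref{lem:dictionary}(2). The description of $S\setminus S'$ in its proof shows that
\[
d(T,U)\le|S\setminus S'|\le d(T,U)+2,
\]
with equality on the left if $p,q$ are distinct elements of $D(T,U)$.

Let $\psi$ be a weak Wick function. For $\varphi_\psi$, the sum $G_{T,U}(p,q)$ is a multiple of $\langle X_T^\psi,X_U^\psi\rangle$. So it is null when $|S\setminus S'|\le4$, and by~\eqref{eq:exchange} it never has exactly one nonzero term. Thus $\varphi_\psi$ is a weak restricted GP function.

Conversely, let $\varphi$ be a weak restricted GP function. The proofs of~\eqref{eq:rankone} and~\eqref{eq:factor} use only relations with $d(T,U)=2$, so they remain valid. For $t_p\in C_T$ and $u_q\in C_U$, the sum $G_{T,U}(p,q)$ is then $\langle X_T^\varphi,X_U^\varphi\rangle$ times an element of $F^\times$. The condition on the support of $\varphi$ therefore gives~\eqref{eq:exchange}. Suppose that $d(T,U)\le4$ and that $\langle X_T^\varphi,X_U^\varphi\rangle$ has a nonzero term. Then it has two, with distinct indices $p,q\in D(T,U)$. For this choice $|S\setminus S'|\le4$, so $X_T^\varphi\perp X_U^\varphi$. Thus $X^\varphi$ is a weak frame.

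The proof that $\beta$ is injective and the argument of \S\ref{sec:compose} now apply without change.
\end{proof}

\subsection{Weak circuit sets}

\begin{lem}\label{lem:proportional}
If $X$ is a weak frame and $C_T=C_U$, then $X_T$ and $X_U$ are proportional.
\end{lem}

\begin{proof}
We use induction on $d(T,U)$. We may assume that $T\ne U$ and that there is some $t_p\in C_T$. The exchange axiom for $T^p$ and $U^p$ gives distinct $i,j\in D(T,U)$ with $T^{pij}\in\cB$. Put $V=T^{ij}$. Then $C_T\subseteq T\cap U\subseteq V$ and $C_V\ne\emptyset$, so $C_V=C_T$ by Lemma~\ref{lem:basic}(2).

For any other $t_q\in C_T$, the transversal $W=T^{pq}$ is within distance $4$ of both $T$ and $V$, and $C_T\cap C_W^*=\{t_p,t_q\}$. Orthogonality to $X_W$ gives $X_T(t_q)/X_T(t_p)=X_V(t_q)/X_V(t_p)$. So $X_T$ is proportional to $X_V$, and $d(V,U)<d(T,U)$.
\end{proof}

\begin{lem}\label{lem:elimination}
Let $\cC$ be an $F$-signature of an orthogonal matroid satisfying \textup{(O$_2'$)}. For each $T$, choose $X_T\in\cC\cup\{0\}$ with support $C_T$. Then each $X_T$ is unique up to a scalar, and $\cC$ is a weak $F$-circuit set if and only if $X$ is a weak frame.
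\end{lem}

\begin{proof}
If $d(T,U)=2$ and $\langle X_T,X_U\rangle$ has a nonzero term, then $T$ and $U$ are adjacent to a common basis. So (O$_2'$) gives orthogonality at distance $2$, whatever the choices. The proportionality argument in Proposition~\ref{prop:signature} needs nothing more, and the first claim follows.

Fix a basis $B$ and a $3$-set $I=\{i,j,k\}$. Put $T=B^I$ and $J=\{m\in I\mid T^m\in\cB\}$, and assume that $|J|\ge2$. Axiom (L-i$'$) concerns the case $J=\{i,j\}$, and (L-ii$'$) the case $J=I$. In both axioms, $Y$ must vanish wherever all the $Y_m$ do. So both amount to the following statement.
\begin{enumerate}[leftmargin=3.5em]
\item[(L)] If $Y_m\in\cC$ has support $C_{B^m}$ for $m\in J$, and $\sum_{m\in J}Y_m$ is null at $b_i,b_j,b_k$, then some $Y\in\cC$ with support in $T$ has $Y+\sum_{m\in J}Y_m\in(N_F)^E$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:claim}
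\text{(L) holds for $B$ and $I$}\iff X_T\perp X_{B^g}\text{ for all }g\in[n].
\end{equation}

For $m\in J$, let $Z_m$ be the multiple of $X_{B^m}$ with $Z_m(b_m^*)=-X_T(b_m^*)$. The vector of formal sums $Z:=X_T+\sum_{m\in J}Z_m$ is then null on $B^*$. Let $U=B^g$. For $m\in J$ we have $Z_m(b_g)X_U(b_g^*)=X_T(b_m^*)X_U(b_m)$: this follows from $Z_m\perp X_U$ if $m\ne g$, and both sides vanish if $m=g$. Hence, term by term,
\begin{equation}\label{eq:termwise}
Z(b_g)X_U(b_g^*)=X_T(b_g)X_U(b_g^*)+\sum_{m\in J}X_T(b_m^*)X_U(b_m)=\langle X_T,X_U\rangle,
\end{equation}
where $X_U(b_g^*)\ne0$. If $g\in I$, then $d(T,U)=2$ and $X_T(b_g)=0$. So the $Z_m$ satisfy the hypothesis of (L). That hypothesis determines the $Y_m$ up to a common scalar: if $I=\{m,m',g\}$ with $m,m'\in J$, it gives $Y_m(b_g)=-Y_{m'}(b_g)$, and these values are nonzero because $B^{mg}=T^{m'}\in\cB$. It is thus enough to test (L) with $Y_m=Z_m$. The vector $Y$ can then only be $X_T$, since it has support $C_T$ by Lemma~\ref{lem:basic}(2) and agrees with $X_T$ at $b_m^*$ for $m\in J$. So (L) says that $Z\in(N_F)^E$, and~\eqref{eq:termwise} proves~\eqref{eq:claim}.

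If $X$ is a weak frame, then~\eqref{eq:claim} gives (L), because $d(T,B^g)\le4$. Conversely, assume that (L) always holds. Let $d(T,U)=4$, and suppose that $\langle X_T,X_U\rangle$ has a nonzero term. By~\eqref{eq:exchange} it has two, with indices $g$ and $m$. Put $B=U^g\in\cB$ and $I=D(T,U)\setminus\{g\}$, and define $J$ as above. Then $T=B^I$ and $m\in J$. If $|J|\ge2$, then $X_T\perp X_U$ by~\eqref{eq:claim}. If $J=\{m\}$, then $C_T\subseteq B^m$, and so $C_T=C_{B^m}$ by Lemma~\ref{lem:basic}(2). In this case $X_T\perp X_U$ by (O$_2'$).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:weak}]
Let $X$ be a weak frame. By Lemma~\ref{lem:proportional}, every member of $\cC(X)$ with support $C_T$ is a multiple of $X_T$. So $\cC(X)$ satisfies (O$_2'$), and it is a weak $F$-circuit set by Lemma~\ref{lem:elimination}. By the same lemma, every weak $F$-circuit set equals $\cC(X)$ for exactly one class $[X]$ of weak frames. Together with Proposition~\ref{prop:weakGP}, this proves the theorem.
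\end{proof}

\end{document}
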